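\documentclass[11pt,oneside]{amsart}
\usepackage{amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\def\ACC{\mathbf{ACC}_{\mathrm{w}^*}}
\def\LIM{\mathbf{LIM}_{\mathrm{w}^*}}
\def\INT{\mathrm{INT}}

\begin{document}
\title{A short proof of entropy minimization over weak$^*$ limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dole\v zal and Hladk\'y showed that cut-distance accumulation points of a sequence of graphons can be found by minimizing the entropy, or the integral of any continuous strictly concave function, over weak$^*$ limits of rearrangements. We give a short self-contained proof. Each graphon is rearranged, independently of the others, so as to nearly maximize one explicit weak$^*$ continuous quadratic functional. For graphons arranged in this way, weak$^*$ convergence implies cut-norm convergence. This also proves the compactness of the graphon space, with no regularity lemma and no iteration.
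\end{abstract}

\maketitle

\section{Introduction}
Limits of dense graph sequences~\cite{LS06,BCLSV} are represented by \emph{graphons}, which are symmetric measurable functions $I^2\to[0,1]$, where $I=[0,1]$. Relabelling the vertices of a graph corresponds to passing to a \emph{version} of a graphon, and convergence is measured in the \emph{cut-norm}; both notions are recalled in Section~\ref{sec:notation}. The theory rests on the compactness theorem of Lov\'asz and Szegedy.

\begin{thm}[\cite{LS06,LS07}]\label{thm:compact}
Every sequence of graphons has a subsequence whose terms have versions converging in the cut-norm to a graphon.
\end{thm}

The usual proofs first obtain a weak regularity lemma by iteration. They then assemble infinitely many approximations into a limit, by martingale convergence~\cite{LS07} or by a completeness argument~\cite{RS}. Other proofs use ultraproducts~\cite{ES} or exchangeable arrays~\cite{Austin,DJ}.

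With weak$^*$ convergence in place of the cut-norm, Theorem~\ref{thm:compact} is immediate from the Banach--Alaoglu theorem. But a weak$^*$ limit can forget structure. If the two sides of $K_{n,n}$ are listed alternately, the adjacency matrices tend weak$^*$ to the constant $\frac12$. Dole\v zal and Hladk\'y~\cite{DH} discovered that entropy detects such a loss, and deduced Theorem~\ref{thm:compact} from this. Their proof uses a pointwise formula for weak$^*$ limits of shifted graphons, a random rearrangement controlled by a concentration inequality, and two inductive constructions of nested subsequences. A shorter proof was given by Dole\v zal, Greb\'ik, Hladk\'y, Rocha and Rozho\v n~\cite{DGHRR2}. It builds on the theory of envelopes, the structuredness order and range frequencies from~\cite{DGHRR1}, where the subsequence is found by transfinite induction or by compactness of a hyperspace.

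The proof below replaces these constructions by one extremal choice of a version of each graphon. Beyond basic measure theory, it uses only the Banach--Alaoglu theorem, Pythagoras' theorem and Jensen's inequality. In particular, Theorem~\ref{thm:compact} is proved along the way and is not assumed.

\subsection{Statement of the main results}
For $f:[0,1]\to\mathbb R$ and a graphon $W$, put $\INT_f(W)=\int_{I^2}f(W(x,y))$. Let $\mathcal S=(\Gamma_n)$ be a sequence of graphons. As $(\Gamma_n')$ ranges over all sequences in which $\Gamma'_n$ is a version of $\Gamma_n$, its weak$^*$ accumulation points form the set $\ACC(\mathcal S)$, and its weak$^*$ limits form the subset $\LIM(\mathcal S)$. Our goal is the main theorem of~\cite{DH}.

\begin{thm}[{\cite[Theorem~3]{DH}}]\label{thm:main}
Let $f:[0,1]\to\mathbb R$ be continuous and strictly concave, and let $\mathcal S=(\Gamma_n)$ be a sequence of graphons.
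\begin{enumerate}[label=(\alph*)]
\item\label{en:a} Let $W\in\ACC(\mathcal S)$ be a weak$^*$ accumulation point of versions $\Gamma_n'$ of $\Gamma_n$. If $W$ is not a cut-norm accumulation point of $(\Gamma_n')$, then $\INT_f(\widetilde W)<\INT_f(W)$ for some $\widetilde W\in\ACC(\mathcal S)$.
\item\label{en:b} For some subsequence $\mathcal T$ of $\mathcal S$, the infimum of $\INT_f$ over $\ACC(\mathcal T)$ is attained.
\end{enumerate}
\end{thm}

\begin{rem}
Part~\ref{en:a} applies in particular to every $W\in\ACC(\mathcal S)$ that is not a cut-distance accumulation point of $\mathcal S$. In~\cite{DH} the hypothesis is written with $\Gamma_n$ in place of $\Gamma_n'$, and the first step of the proof identifies the two. The versions have to be understood in the statement as well. Indeed, if $f(t)=t(1-t)$ and $\Gamma_n=\mathbf 1_{[0,1/2]^2}$ for all $n$, then $\mathbf 1_{[1/2,1]^2}$ is a minimizer but is not a cut-norm accumulation point of $(\Gamma_n)$ itself.
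\end{rem}

We also obtain the converse statement \cite[Proposition~4]{DH} and the resulting characterization.

\begin{prop}\label{prop:converse}
Let $f$ and $\mathcal S$ be as above. A cut-norm limit of versions of the terms of $\mathcal S$ minimizes $\INT_f$ over $\ACC(\mathcal S)$, and hence over $\LIM(\mathcal S)$. A graphon is a cut-distance accumulation point of $\mathcal S$ if and only if it is a minimizer of $\INT_f$ over $\ACC(\mathcal T)$ for some subsequence $\mathcal T$.
\end{prop}

The new ingredient is a rule for choosing versions. Let $E_kU$ be the graphon obtained by averaging $U$ over each dyadic square of side $2^{-k}$. Define
\[
\Phi(U)=\sum_{j=0}^\infty 2^{-j}\|E_jU\|_2^2\;,\qquad
\Phi^*(U)=\sup\{\Phi(U'): U'\text{ is a version of }U\}\le 2\;.
\]

\begin{thm}\label{thm:select}
If graphons $\Gamma_n$ converge weak$^*$ to $W$ and $\Phi^*(\Gamma_n)-\Phi(\Gamma_n)\to0$, then $\|\Gamma_n-W\|_\square\to0$.
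\end{thm}

\section{Notation and tools}\label{sec:notation}
All sets are measurable, null sets are ignored, and $\lambda$ denotes Lebesgue measure on $I$ or $I^2$. As in~\cite{DH}, the cut-norm of a bounded symmetric function $Y$ on $I^2$ is
\[
\|Y\|_\square=\sup_{B\subset I}\Big|\int_{B\times B}Y\Big|\;.
\]
Thus $\|Y\|_\square\le\|Y\|_1\le\|Y\|_2$. A \emph{rearrangement} is a bijection $\varphi$ between two conull subsets of $I$ such that $\varphi$ and $\varphi^{-1}$ preserve measure. We write $Y^\varphi(x,y)=Y(\varphi(x),\varphi(y))$ and call $Y^\varphi$ a \emph{version} of $Y$. Being a version is an equivalence relation, and it preserves $\|\cdot\|_\square$ and $\INT_f$. The \emph{cut-distance} between $U$ and $W$ is $\inf_\varphi\|U^\varphi-W\|_\square$.

\subsection{Dyadic stepping}
Let $\mathcal D_k$ be the partition of $I$ into $2^k$ intervals of equal length. Then $E_k$ is the orthogonal projection of $L^2(I^2)$ onto the functions constant on each $J\times K$ with $J,K\in\mathcal D_k$, and $E_jE_k=E_{\min(j,k)}$. We have $\|Y-E_kY\|_2\to0$ for every $Y\in L^2(I^2)$, because this holds on the dense subspace of continuous functions. We use three standard facts, explained in the Appendix.
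\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} The graphons form a compact metrizable space in the weak$^*$ topology.
\item\label{W2} If graphons $U_n$ converge weak$^*$ to $U$, then $E_kU_n\to E_kU$ uniformly for each $k$.
\item\label{W3} If $U_n,V_n$ are graphons and $\|U_n-V_n\|_\square\to0$, then $U_n-V_n\to0$ weak$^*$.
\end{enumerate}

The series defining $\Phi$ converges uniformly on graphons, so $\Phi$ is weak$^*$ continuous by~\ref{W2}. By Pythagoras' theorem,
\[
\Phi(U)-\Phi(E_kU)=\sum_{j>k}2^{-j}\big(\|E_jU\|_2^2-\|E_kU\|_2^2\big)=\sum_{j>k}2^{-j}\|E_j(U-E_kU)\|_2^2\;.
\]
Hence, for every graphon $U$ and all integers $k\ge0$ and $r\ge1$,
\begin{equation}\label{eq:two}
2^{-k-r}\|E_{k+r}(U-E_kU)\|_2^2\;\le\;\Phi(U)-\Phi(E_kU)\;\le\;2^{-k}\|U-E_kU\|_2^2\;.
\end{equation}

\subsection{Jensen's inequality and semicontinuity}
The following fact is classical.
\begin{lem}\label{lem:usc}
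Let $f:[0,1]\to\mathbb R$ be continuous and concave. If graphons $U_n$ converge weak$^*$ to $U$, then $\limsup_n\INT_f(U_n)\le\INT_f(U)$.
\end{lem}
\begin{proof}
Jensen's inequality on each dyadic square gives $\INT_f(U_n)\le\INT_f(E_kU_n)$. So~\ref{W2} yields $\limsup_n\INT_f(U_n)\le\INT_f(E_kU)$ for every $k$. The right-hand side tends to $\INT_f(U)$, since $E_kU\to U$ in measure and $f$ is bounded and uniformly continuous.
\end{proof}

\section{Summaries of proofs}
\subsection{Overview}
Suppose that $\Gamma_n\to W$ weak$^*$, while sets $B_n$ witness that $\|\Gamma_n-W\|_\square\ge\varepsilon$. Take $k$ large and push $B_n$ to the left \emph{inside each interval of $\mathcal D_k$}. The terms of $\Phi$ with $j\le k$ do not change. The shifted set is nearly a union of intervals of $\mathcal D_{k+r}$, where $r$ depends on $\varepsilon$ but not on $k$ or $n$. By~\eqref{eq:two}, for large $n$ the new arrangement gains about $2^{-k-r}\varepsilon^2$ from the finer scales, whereas the old one gained at most about $2^{-k}\|W-E_kW\|_2^2$. The factor $2^{-k}$ is common to both, and $\|W-E_kW\|_2\to0$. So the old arrangement was not nearly optimal. This is Theorem~\ref{thm:select}, which we prove in Section~\ref{sec:select} as a direct estimate.

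The function $f$ enters only in Section~\ref{sec:main}. There, one application of Lemma~\ref{lem:usc} compares a cut-norm limit with an arbitrary weak$^*$ limit of versions, and both parts of Theorem~\ref{thm:main} follow.

\subsection{Connection with earlier arguments}
Shifting a witness set to the left is the idea of Dole\v zal and Hladk\'y~\cite{DH}, who shift it across the whole of $I$. That a witness set produces a gain in mean square is the basic step of regularity proofs, as in Frieze and Kannan~\cite{FK}. The functional $\Phi$ is a dyadic form of the squared mix-norm of Mathew, Mezi\'c and Petzold~\cite{MMP}. Maximizing a weakly continuous convex functional over rearrangements is a known method in the calculus of variations; see Burton~\cite{Burton}. We are not aware of an earlier appearance of Theorem~\ref{thm:select}, or of this route to Theorem~\ref{thm:compact}.

The comparison in Lemma~\ref{lem:compare} is in substance known from~\cite{DGHRR1,DGHRR2}. We prove it by the classical midpoint argument showing that strict convexity turns weak convergence into strong convergence. See Visintin~\cite{Visintin} for general results of that kind.

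\section{Proof of Theorems~\ref{thm:select} and~\ref{thm:compact}}\label{sec:select}
The key lemma concerns a single graphon.

\begin{lem}\label{lem:shift}
For every graphon $\Gamma$ and all integers $k\ge0$ and $r\ge1$,
\[
\|\Gamma-E_k\Gamma\|_\square\le 2^{1-r}+\sqrt{2^{k+r}\big(\Phi^*(\Gamma)-\Phi(E_k\Gamma)\big)}\;.
\]
\end{lem}
\begin{proof}
Let $B\subset I$. Choose a rearrangement $\varphi$ that maps each $J\in\mathcal D_k$ onto itself, and for which $C=\varphi^{-1}(B)$ meets each such $J$ in an initial segment (the Appendix gives a formula). Put $U=\Gamma^\varphi$ and $Y=U-E_kU$. Since $\varphi$ preserves the intervals of $\mathcal D_k$, we have $E_kU=E_k\Gamma=(E_k\Gamma)^\varphi$. Hence $Y=(\Gamma-E_k\Gamma)^\varphi$.

Let $A$ be the union of the intervals of $\mathcal D_{k+r}$ contained in $C$. Each of the $2^k$ initial segments contributes at most $2^{-k-r}$ to $\lambda(C\setminus A)$. So $\lambda(C\setminus A)\le2^{-r}$, and $\lambda\big((C\times C)\setminus(A\times A)\big)\le2^{1-r}$. As $|Y|\le1$ and $\int_{A\times A}Y=\int_{A\times A}E_{k+r}Y$, we get
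\[
\Big|\int_{B\times B}(\Gamma-E_k\Gamma)\Big|=\Big|\int_{C\times C}Y\Big|\le2^{1-r}+\Big|\int_{A\times A}E_{k+r}Y\Big|\le2^{1-r}+\|E_{k+r}Y\|_2\;.
\]
Finally, the first inequality in~\eqref{eq:two} gives
\[
2^{-k-r}\|E_{k+r}Y\|_2^2\le\Phi(U)-\Phi(E_kU)\le\Phi^*(\Gamma)-\Phi(E_k\Gamma)\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:select}]
Fix $k$ and $r$. The hypothesis and the continuity of $\Phi$ give $\Phi^*(\Gamma_n)\to\Phi(W)$, and~\ref{W2} gives $E_k\Gamma_n\to E_kW$ uniformly. By the second inequality in~\eqref{eq:two},
\[
\lim_n\big(\Phi^*(\Gamma_n)-\Phi(E_k\Gamma_n)\big)=\Phi(W)-\Phi(E_kW)\le2^{-k}\|W-E_kW\|_2^2\;.
\]
Write $\Gamma_n-W=(\Gamma_n-E_k\Gamma_n)+(E_k\Gamma_n-E_kW)+(E_kW-W)$, and apply Lemma~\ref{lem:shift} to the first summand. We obtain
\[
\limsup_n\|\Gamma_n-W\|_\square\le2^{1-r}+(2^{r/2}+1)\,\|W-E_kW\|_2\;.
\]
Let $k\to\infty$, and then $r\to\infty$.
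\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Replace the $n$th graphon by a version $\Gamma_n$ with $\Phi(\Gamma_n)\ge\Phi^*(\Gamma_n)-\frac1n$. By~\ref{W1}, some subsequence converges weak$^*$ to a graphon. By Theorem~\ref{thm:select}, it converges in the cut-norm.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Both parts follow from Theorem~\ref{thm:compact} and the next lemma.

\begin{lem}\label{lem:compare}
Let $f:[0,1]\to\mathbb R$ be continuous and strictly concave. Suppose that graphons $\Gamma_n$ converge to a graphon $V$ in the cut-norm, and that versions $\Gamma'_n$ of $\Gamma_n$ converge weak$^*$ to $W$. Then $\INT_f(V)\le\INT_f(W)$. If equality holds, then $\|\Gamma'_n-W\|_\square\to0$.
\end{lem}
\begin{proof}
Write $\Gamma_n'=\Gamma_n^{\varphi_n}$ and put $V_n=V^{\varphi_n}$. Then $\INT_f(V_n)=\INT_f(V)$ and $\|\Gamma_n'-V_n\|_\square=\|\Gamma_n-V\|_\square\to0$. By~\ref{W3}, $V_n\to W$ weak$^*$. The function
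\[
\Delta(s,t)=2f\big(\tfrac{s+t}2\big)-f(s)-f(t)
\]
is continuous and nonnegative on $[0,1]^2$, and positive when $s\ne t$. Lemma~\ref{lem:usc}, applied to the graphons $\frac12(V_n+W)$, which converge weak$^*$ to $W$, gives
\[
0\le\limsup_n\int_{I^2}\Delta(V_n,W)\le2\,\INT_f(W)-\INT_f(V)-\INT_f(W)=\INT_f(W)-\INT_f(V)\;.
\]
This proves the inequality. In the case of equality, it also shows that $\int\Delta(V_n,W)\to0$. Given $\varepsilon\in(0,1)$, let $c>0$ be the minimum of $\Delta$ on the compact set $\{|s-t|\ge\varepsilon\}$. Then $|s-t|\le\varepsilon+\Delta(s,t)/c$ on $[0,1]^2$, so $\limsup_n\|V_n-W\|_1\le\varepsilon$. As $\varepsilon$ was arbitrary,
\[
\|\Gamma_n'-W\|_\square\le\|\Gamma_n'-V_n\|_\square+\|V_n-W\|_1\to0\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{en:a}]
Take a subsequence along which $\Gamma_n'\to W$ weak$^*$. By Theorem~\ref{thm:compact}, along a further subsequence some versions of $\Gamma_n'$ converge in the cut-norm to a graphon $\widetilde W$. By~\ref{W3}, $\widetilde W\in\ACC(\mathcal S)$. No subsequence of $(\Gamma_n')$ converges to $W$ in the cut-norm, so Lemma~\ref{lem:compare} gives $\INT_f(\widetilde W)<\INT_f(W)$.
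\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{en:b}]
By Theorem~\ref{thm:compact}, the terms of some subsequence $\mathcal T$ have versions converging in the cut-norm to a graphon $V$. By~\ref{W3}, $V\in\LIM(\mathcal T)\subset\ACC(\mathcal T)$. Every $W\in\ACC(\mathcal T)$ is a weak$^*$ limit of versions along a subsequence of $\mathcal T$. Lemma~\ref{lem:compare}, applied along that subsequence, gives $\INT_f(V)\le\INT_f(W)$.
\end{proof}

\section{Proof of Proposition~\ref{prop:converse}}
The first assertion is the preceding proof with $\mathcal T=\mathcal S$. A cut-distance accumulation point of $\mathcal S$ is a cut-norm limit of versions along some subsequence $\mathcal T$, so it minimizes $\INT_f$ over $\ACC(\mathcal T)$. Conversely, by Theorem~\ref{thm:main}\ref{en:a}, a minimizer over $\ACC(\mathcal T)$ is a cut-norm accumulation point of versions of the terms of $\mathcal T$. It is therefore a cut-distance accumulation point of $\mathcal S$.\qed

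\section{Concluding remarks}
\subsection{Attaining the extremum without a subsequence}
An example of Noel \cite[Section~7.4]{DH} shows that $\INT_f$ need not attain its infimum on $\ACC(\mathcal S)$. In contrast, $\Phi$ always attains its maximum on $\ACC(\mathcal S)$, and every maximizer is a cut-distance accumulation point of $\mathcal S$.

To see this, let $M=\limsup_n\Phi^*(\Gamma_n)$. By continuity, $\Phi\le M$ on $\ACC(\mathcal S)$. Some versions along a subsequence satisfy $\Phi(\Gamma_n')\to M$, and $\Phi$ equals $M$ at any of their weak$^*$ accumulation points. If $\Phi(W)=M$, then any versions converging weak$^*$ to $W$ along a subsequence satisfy the hypothesis of Theorem~\ref{thm:select}.

\subsection{Discontinuous concave functions}
It was shown in~\cite{DGHRR2} that $f$ need not be continuous. This also follows from our proof, in which only Lemma~\ref{lem:compare} has to be extended. Any strictly concave $f:[0,1]\to\mathbb R$ has the form $g-a\mathbf 1_{\{0\}}-b\mathbf 1_{\{1\}}$, where $g$ is continuous and strictly concave and $a,b\ge0$. Apply Lemma~\ref{lem:compare} to $-(1-t)^m$ and $-t^m$, and let $m\to\infty$. This gives $\lambda(\{V=i\})\ge\lambda(\{W=i\})$ for $i=0,1$. Hence
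\[
\INT_f(W)-\INT_f(V)\ge\INT_g(W)-\INT_g(V)\ge0\;,
\]
and both conclusions of the lemma pass from $g$ to $f$.

\appendix
\section{The weak$^*$ topology and shifts}
For completeness, we justify the standard facts used above.

We regard $L^\infty(I^2)$ as the dual of $L^1(I^2)$, so $Y_n\to Y$ weak$^*$ means that $\int Y_nZ\to\int YZ$ for all $Z\in L^1(I^2)$. The Banach--Alaoglu theorem states that the closed unit ball of the dual of a separable Banach space is weak$^*$ compact and metrizable. Symmetry and the bounds $0\le Y\le1$ are weak$^*$ closed conditions, which gives~\ref{W1}. Testing against indicators of dyadic squares gives~\ref{W2}. These indicators span a dense subspace of $L^1(I^2)$, so they suffice to test weak$^*$ convergence of a bounded sequence. For symmetric $Y$ and distinct $J,K\in\mathcal D_k$ we have
\[
2\int_{J\times K}Y=\int_{(J\cup K)\times(J\cup K)}Y-\int_{J\times J}Y-\int_{K\times K}Y\;.
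\]
So the integral of $Y$ over any dyadic square is at most $\frac32\|Y\|_\square$ in absolute value, and~\ref{W3} follows.

To construct the rearrangement in Lemma~\ref{lem:shift}, let $S\subset I$ have measure $s>0$. Put $h(x)=\lambda(S\cap[0,x])$, and $g(t)=\min h^{-1}(t)$ for $t\in[0,s]$. Both maps are monotone, and $h(g(t))=t$. Also $g(h(x))=x$ outside the countably many nondegenerate level intervals of $h$, each of which meets $S$ in a null set. Since $\lambda(S\cap\{h\le t\})=t$, the map $h$ carries Lebesgue measure on $S$ to Lebesgue measure on $[0,s]$, and so $g$ carries it back. Thus $g$ and $h$ are mutually inverse measure preserving maps, up to null sets. Now split each $J\in\mathcal D_k$ into a left interval of length $\lambda(J\cap B)$ and a right interval of length $\lambda(J\setminus B)$. On these, define $\varphi(x)=g(x-p)$, where $p$ is the left endpoint of the interval and $g$ corresponds to $S=J\cap B$ and $S=J\setminus B$, respectively.

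\end{document}
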